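# The Eight Families of Surfaces of Degree 10 and Sectional Genus 9 or 10 in $\mathbf P^4$ via Monads

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Introduction
1. Special lines and quartics
2. Monads
3. Constructions
4. Linear systems, syzygies and linkage

## 0 Introduction

Smooth surfaces in $\mathbf P^4$ which are not of general type have bounded degree [ElP], and this gives the classification in low degree a particular interest. In degree 10 the possible numerical invariants were found by Ranestad [Ra], and examples were constructed in [Ra], [DES] and [Po]. Popescu and Ranestad [PR] then completed the classification for sectional genus $\pi=9$ and $10$. We give a shorter proof of their theorem.

Let $\mathcal I$ be the ideal sheaf of the surface $S$, and put $\chi=\chi(\mathcal O_S)$. Let $N_6$ be the number of 6-secant lines, counted with multiplicity. Let $N_5$ be Le Barz's number of 5-secants meeting a general plane.

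**Theorem 0.1** (Popescu–Ranestad). *The smooth surfaces of degree $10$ in $\mathbf P^4$ with $\pi=9$ or $10$ form exactly eight families, distinguished by $(\pi,\chi,N_6)$. Each family is irreducible, and its closure is a component of the Hilbert scheme. The invariants are as follows.*

| type | $\pi$ | $\chi$ | $N_6$ | $N_5$ | $h^1(\mathcal I(n))$, $n=2,3,4$ | $h^0(\mathcal I(4))$ | birational type | dimension | construction |
|---|---|---|---|---|---|---|---|---|---|
| A | 9 | 1 | 1 | 6 | 0, 2, 1 | 2 | rational | 42 | (3.9) |
| B | 9 | 1 | 0 | 6 | 0, 2, 0 | 1 | rational | 42 | (3.8) |
| C | 9 | 2 | 3 | 12 | 1, 3, 2 | 2 | K3 | 45 | (3.5) |
| D | 9 | 2 | 1 | 12 | 1, 3, 1 | 1 | K3 | 44 | (3.6) |
| E | 9 | 2 | 0 | 12 | 1, 3, 1 | 1 | elliptic | 44 | (3.7) |
| F | 9 | 3 | 3 | 18 | 2, 4, 2 | 1 | general type | 47 | (3.3) |
| G | 10 | 3 | 0 | 2 | 0, 1, 0 | 3 | elliptic | 51 | (3.2) |
| H | 10 | 4 | 1 | 6 | 1, 2, 1 | 3 | general type | 53 | (3.2) |

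*The hyperplane classes, the minimal free resolutions and the positions in the even liaison classes are those of (4.1), (4.2) and (4.3).*

Most of [PR] is a study, surface by surface, of special curves, auxiliary projective models and linked surfaces. The proof below needs none of these descriptions, and we do not repeat them.

In section 1 we show directly that $S$ has finitely many 6-secants. This gives the inequality $h^1(\mathcal I(4))<h^1(\mathcal I(3))$ for all types at once. In section 2 linear algebra puts the last map of the Beilinson monad into normal form. The other map then varies in a vector space, which gives irreducibility and the dimensions. In section 3 we prove smoothness by hand, using one Bertini lemma for the six non-rational types and a direct argument for the two rational ones. Section 4 reads off the remaining data.

Like [PR], we start from the numerical list in [Ra]. Lemmas 1.1 and 1.2 and the locus $\Delta$ in (1.5) are adapted from [PR, §1] and are proved here. Constructing surfaces from Beilinson's theorem is the method of [DES]. The study of special linear subspaces through the exterior algebra is close to the work of v. Bothmer and Ranestad in degree 11 [BR]. Lemma 3.1 extends Kleiman's argument [K], and related Bertini theorems for reflexive sheaves are in [NR].

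**Notation and basic results.** We work over $\mathbf C$. The points of $\mathbf P^4$ are the lines in a vector space $V$. The hyperplane and canonical classes of $S$ are $H$ and $K$, so $H\cdot K=2\pi-12$. The double point formula gives $K^2=6\chi-5\pi+30$. A 6-secant is a line, not on $S$, which meets $S$ in length at least 6. By Severi's theorem [Se], $H^1(\mathcal I(1))=0$.

**Proposition 0.2** ([Ra]). *We have $q(S)=0$. Either $\pi=9$ and $1\le\chi\le3$, or $\pi=10$ and $3\le\chi\le4$. The surface is rational if $\chi=1$. It is properly elliptic with two $(-1)$-lines if $(\pi,\chi)=(10,3)$. It is minimal of general type if $(\pi,\chi)=(9,3)$ or $(10,4)$.*

**Lemma 0.3** ([EP, Cor. 2]). *A scheme of length $10$ in $\mathbf P^2$ which fails to impose independent conditions on quartics lies on a conic or meets a line in length at least $6$.*

**Linkage 0.4** ([PS]). If space curves $C,C'$ are linked by surfaces of degrees $m,n$, then $p_a(C)-p_a(C')=\frac12(m+n-4)(\deg C-\deg C')$.

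The next two results are used only in section 4. See also [DP, §§3–4].

**Multisecants 0.5** ([LB]). Suppose that $S$ has finitely many 6-secants and no line with $L^2\ge0$. For $(\pi,\chi)=(9,1),(9,2),(9,3),(10,3),(10,4)$, the sum of $N_6$ and the number of $(-1)$-lines is $7,3,3,2,1$, and $N_5=6,12,18,2,6$.

**Adjunction 0.6** ([SV]). Let $H$ be very ample on a rational surface, with $H^2\ge10$ and $(K+H)^2>0$. Then $|K+H|$ contracts the $(-1)$-lines and embeds the resulting smooth surface.

## 1 Special lines and quartics

Since $H\cdot K<10$, we have $H^3(\mathcal I(n))=0$ for $n\ge1$. Riemann–Roch gives
$$a:=h^2(\mathcal I(1))=\pi-\chi-6,\qquad \chi(\mathcal I_C(3))=\pi-11,\qquad \chi(\mathcal I_C(4))=\pi-6$$
for every hyperplane section $C$. A curve of degree $d$ on an integral quadric surface has genus $(i-1)(j-1)$ for some $i+j=d$. For $d=10$ this is never 9 or 10, so $S$ lies on no quadric.

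**Lemma 1.1.**

(a) *If $H\sim B+R$ with $B,R$ effective, then $B$ or $R$ does not move. In particular $S$ has finitely many lines, and its lines and conics have negative self-intersection.*

(b) *Outside finitely many pencils, a hyperplane section is integral, or is the union of a line and an integral curve.*

(c) *A plane curve on $S$ has degree at most $4$.*

(d) *A subcurve of a hyperplane section which lies on a quadric of that hyperplane has degree at most $8$. If it has degree $8$, the quadric is integral and $\pi=9$, then the residual curve is not a conic.*

(e) *A hyperplane section lies on at most one cubic surface.*

*Proof.* (a) If both curves moved, the products of two pencils would form a $2\times2$ matrix of linear forms whose determinant is a nonzero quadric through $S$. So plane curves do not move. Since $q=0$, only finitely many curves of a given degree do not move. A line or conic with non-negative self-intersection would move by Riemann–Roch.

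(b) Any other section splits into two curves of degree at least 2. By (a), one of them belongs to a fixed finite set, and it lies in at most a pencil of hyperplanes.

(c) If $B$ is a plane curve, then $H-B$ moves. Hence
$$h^1(\mathcal O_B(1))\le a+h^0(K-(H-B))\le a+\max(p_g-1,0)\le2 .$$
A plane curve of degree at least 5 has $h^1(\mathcal O_B(1))\ge3$.

(d) For a pair of planes or a double plane, use (c). Otherwise write the section as $B+R$, where $B$ is the largest subcurve on the quadric. Some member of $|2H-B|$ has no component in common with $R$, so $B\cdot R\le2\deg R$. By the genus formula on the quadric, $R\neq0$. We now use $B\cdot R=\deg R-R^2$ and (a).

If $R$ is a line, then $B\cdot R=2$ and $p_a(B)=\pi-1\in\{8,9\}$. If $R$ is a conic and $\pi=9$, then $B\cdot R\in\{3,4\}$ and $p_a(B)\in\{6,7\}$. Neither is possible on an integral quadric.

(e) Two cubics through a curve of degree 10 have a common factor. If their greatest common divisor is linear, the curve has degree at most $4+4$ by (c). If it is quadratic, the curve has degree at most $8+1$ by (d). □

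**Lemma 1.2.** *$H^2(\mathcal I(n))=0$ for $n\ge2$.*

*Proof.* A nonzero functional on $H^2(\mathcal I(2))$ kills $x\,H^2(\mathcal I(1))$ for all $x$ in a space of linear forms of dimension at least $5-a$. The corresponding sections $C$ have $H^1(\mathcal O_C(2))\ne0$. They are not integral, since $20>2\pi-2$.

By (1.1) this forces $a=2$, hence $\pi=9$, and the general such $C$ is $L+D$ with $L$ a line and $D$ integral. But
$$D\cdot(2H-L)=17+L^2>16+2L^2=2p_a(D)-2,$$
so $H^1(\mathcal O_C(2))=0$, a contradiction. For $n>2$, use a smooth section and induction. □

Put $M_n=H^1(\mathcal I(n))$. By (1.2), the section $C$ cut by a linear form $x$ has $H^1(\mathcal I_C(n))=M_n/xM_{n-1}$ for $n\ge3$.

The *support* of a nonzero functional $\lambda$ on $M_4$ is the linear subspace of $\mathbf P^4$ defined by the forms $x$ with $\lambda(xM_3)=0$. A line is *special* if it is the support of some $\lambda$.

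**Lemma 1.3.** *Every support has dimension at least $1$. A line not on $S$ is special if and only if it is a 6-secant.*

*Proof.* Let $\Lambda$ be a point or a line, and tensor its Koszul resolution with $\mathcal I(4)$. Since $H^j(\mathcal I(n))=0$ for $j\ge2$ and $j+n\ge4$, we obtain
$$M_4/\Lambda^\perp M_3=H^1(\mathcal I(4)\otimes\mathcal O_\Lambda).$$
For a point this is zero. For a line meeting $S$ in length $k$ it is $H^1(\mathcal O_{\mathbf P^1}(4-k))$. □

**Proposition 1.4.** *There are only finitely many special lines.*

*Proof.* Otherwise an irreducible curve of special lines sweeps out an integral surface $T$. All but finitely many of these lines are 6-secants. Note that a hyperplane containing two special lines has $h^1(\mathcal I_C(4))\ge2$, so that
$$h^0(\mathcal I_C(4))\ge\pi-4\ge5 .$$

*Suppose that $T$ is a plane.* Then $S\cap T$ consists of a curve $B$ of degree $n\le4$, possibly empty, and a finite residual scheme $Z$. Infinitely many of the lines pass through one point $z$ and meet $Z$ there in length at least $6-n\ge2$. So the ideal of $Z$ lies in $\mathfrak m_z^{6-n}$. Then $T$ is tangent to $S$ at $z$, and the pencil $|H-B|$, which has no fixed curve, has multiplicity at least $6-n$ there. The index theorem gives
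$$10(6-n)^2\le10(H-B)^2\le(10-n)^2,$$
which is false for $n\le4$.

*Suppose that $T$ spans a hyperplane.* All quartics through the section $C$ contain $T$, so $T$ is a quadric. The part of $C$ residual to $T$ lies on at least $\pi-4$ independent quadrics, and has degree at least 2 by (1.1d). A general plane section shows that a curve of degree at least 2 lies on at most five independent quadrics, with equality only for a conic. So $\pi=9$ and the residual curve is a conic, contrary to (1.1d).

*Suppose that $T$ spans $\mathbf P^4$.* A general line $L$ of the family lies in only finitely many hyperplanes of the pencils in (1.1b). A second general line $L'$ lies in none of those hyperplanes. So the section $C$ by a hyperplane through $L$ and $L'$ has an integral component of degree at least 9.

A cubic through $C$ would be integral by (1.1d). Together with one of the five quartics it would link $C$ to $L\cup L'$, and (0.4) would give $\pi\ge11$. So there is no such cubic, and $h^1(\mathcal I_C(3))\le2$. Every functional on $H^1(\mathcal I_C(4))$ is therefore killed by two independent linear forms on the hyperplane, and its support is a line. A pencil of functionals joining those of $L$ and $L'$ now gives a curve of special lines in one hyperplane. The first two cases exclude this. □

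**Proposition 1.5.** *The set $\Delta\subset\check{\mathbf P}^4$ of forms $x$ with $xM_3\ne M_4$ lies in a finite union of planes. Consequently*
$$\dim M_4<\dim M_3,\qquad h^0(\mathcal I(3))=0,\qquad h^0(\mathcal I(4))\le\pi-7 .$$

*Proof.* By (1.1) and (1.4), outside a finite union of planes the section $C$ is integral and has no 6-secant. Suppose that such a $C$ has $H^1(\mathcal I_C(4))\neq0$. By (1.1e), $h^1(\mathcal I_C(3))\le3$, so a nonzero functional on $H^1(\mathcal I_C(4))$ is killed by some linear form on the hyperplane. The plane section $\Gamma$ cut by this form has $H^1(\mathcal I_\Gamma(4))\ne0$. It lies on no conic, since $H^0(\mathcal I_C(2))=H^1(\mathcal I_C(1))=0$. By (0.3), $C$ has a 6-secant, a contradiction.

We have $M_3\ne0$, because $\chi(\mathcal I(3))<0$. If $\dim M_4\ge\dim M_3$, then $\Delta$ would contain a hypersurface. So $\dim M_4<\dim M_3$, and
$$h^0(\mathcal I(4))-h^0(\mathcal I(3))=\pi-6+\dim M_4-\dim M_3\le\pi-7\le3 .$$
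A cubic through $S$ would make the left side at least 4. □

## 2 Monads

Let $b,m,s$ be the dimensions of $M_2,M_3,M_4$, and let $h=h^0(\mathcal I(4))$. Section 1 and Riemann–Roch give:

| $(\pi,\chi)$ | $p_g$ | $a$ | $b$ | $m$ | $h-s$ |
|---|---|---|---|---|---|
| (9,1) | 0 | 2 | 0 | 2 | 1 |
| (9,2) | 1 | 1 | 1 | 3 | 0 |
| (9,3) | 2 | 0 | 2 | 4 | −1 |
| (10,3) | 2 | 1 | 0 | 1 | 3 |
| (10,4) | 3 | 0 | 1 | 2 | 2 |

Let $Q=(V\otimes\mathcal O)/\mathcal O(-1)$, so that $\Lambda^{4-j}Q=\Omega^j(j+1)$ and $\Lambda^4Q=\mathcal O(1)$. We have $\operatorname{Hom}(\Lambda^iQ,\Lambda^jQ)=\Lambda^{j-i}V$, and there are no higher Ext groups between these bundles. We write exterior products by juxtaposition.

By Beilinson's theorem ([Bei], [EFS, §6]), $\mathcal I(5)$ is the homology of a monad, unique up to isomorphism,
$$0\to p_g\mathcal O\oplus aQ\oplus b\Lambda^2Q\xrightarrow{\ \varphi=(\alpha,\gamma)\ }m\Lambda^3Q\oplus h\Lambda^4Q\xrightarrow{\ (\beta,0)\ }s\Lambda^4Q\to0. \tag{2.1}$$

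The matrix $\beta$ and the last $b$ columns of $\alpha$ have entries in $V$. They represent the multiplication maps from $M_3$ to $M_4$ and from $M_2$ to $M_3$. Thus a functional $\lambda$ on $M_4$ gives a combination of the rows of $\beta$, whose entries span the support of $\lambda$. Likewise a nonzero $\xi\in M_2$ gives a column, whose entries span a subspace $U_\xi\subset V$, and $x\xi=0$ exactly when $x\in U_\xi^\perp$.

**Lemma 2.2.** *If $\dim U_\xi=r\le3$, then $h\ge7-2r$.*

*Proof.* Lift $\xi$ to a section of $\mathcal O_S(2)$. For $x\in U_\xi^\perp$, the product $x\xi$ is the restriction of a unique cubic form $F_x$. So $x\wedge y\mapsto xF_y-yF_x$ is a linear map $\Lambda^2U_\xi^\perp\to H^0(\mathcal I(4))$. It kills no nonzero decomposable vector, for otherwise $x$ would divide $F_x$ and $\xi$ would be a quadratic form. The cone of decomposable vectors has dimension $7-2r$. □

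Let $u_1,u_2,u_3$ be a basis of a subspace $U\subset V$, and let $f$ be an endomorphism of $U$ whose eigenspaces have dimension one. Put
$$\beta_f=\begin{pmatrix}u_1&u_2&u_3\\ f(u_1)&f(u_2)&f(u_3)\end{pmatrix}.$$

**Proposition 2.3.** *Up to row and column operations, $\beta$ has one of the following forms, with the $u_i$ independent. We take this list as the definition of the eight types.*

| type | A | B | C | D | E | F | G | H |
|---|---|---|---|---|---|---|---|---|
| $(\pi,\chi)$ | (9,1) | (9,1) | (9,2) | (9,2) | (9,2) | (9,3) | (10,3) | (10,4) |
| $\beta$ | $(u_1,u_2)$ | $s=0$ | $\beta_f$ | $(u_1,u_2,0)$ | $(u_1,u_2,u_3)$ | $(\beta_f,0)$ | $s=0$ | $(u_1,u_2)$ |

*Proof.* By (1.3), the entries of any nontrivial combination of the rows span at least two dimensions. The inequality $s<m$ therefore settles $(9,1)$ and $(10,3)$. For $(10,4)$ we have $\dim U_\xi\le2$, so $h=3$ by (2.2) and (1.5), and $s=1$.

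For the other two cases, recall Cartan's lemma: if $\sum y_iu_i=0$ in $\Lambda^2V$ and the $u_i$ are independent, then $y=qu$ for a symmetric matrix $q$.

Suppose that, apart from zero columns, all rows of $\beta$ have the form $qu$ for a fixed list $u$ of at most three independent vectors, and that $s\ge2$. We claim that $\beta$ is then equivalent to some $\beta_f$, with zero columns added. None of the matrices $q$ has rank 1. Two independent ones of rank 2 with the same support would span a pencil containing one of rank 1. So by (1.4) only finitely many, up to scalars, have rank at most 2. Rank at most 2 is at most one condition, so $s=2$ and the general $q$ has rank 3. This proves the claim.

For $(9,2)$ we have $h\le2$. By (2.2), $\dim U_\xi=3$ and $s=h\ge1$. If $s=1$ we get D or E. If $s=2$, then $\beta\alpha=0$, Cartan's lemma and the claim give C.

For $(9,3)$, again every $U_\xi$ has dimension at least 3. If $x\xi=0$, the section cut by $x$ lies on a cubic, hence on four quartics, so $x\in\Delta$. By (1.1e), no nonzero $x$ kills all of $M_2$. If every $U_\xi$ had dimension 3, the $U_\xi^\perp$ would thus be infinitely many disjoint lines in $\Delta$, contrary to (1.5). So the general $U_\xi$ has dimension 4.

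Kronecker's normal form for pencils of matrices now gives a basis $u_1,\dots,u_n,t_0,\dots,t_e$ of $V$, with $n+e=4$, in which the linear block of $\alpha$ has the rows
$$(u_i,g(u_i))\quad(1\le i\le n),\qquad(t_{j-1},t_j)\quad(1\le j\le e).$$
Here $g$ is an endomorphism of $U=\langle u_1,\dots,u_n\rangle$. Since no linear form kills $M_2$, we have $e\ge1$ and $n\le3$.

By Cartan's lemma, the entries of $\beta$ lie in every general $U_\xi$, hence in the intersection $U$ of these spaces. Multiplying by the first column shows that the last $e$ columns of $\beta$ vanish and that its rows have the form $qu$. Since $s=h+1\ge1$, we have $n\ge1$. An eigenvalue of $g$ then gives a $\xi$ with $\dim U_\xi\le3$. So $h\ge1$ and $s\ge2$, and the claim gives F. □

Let $P=\bigoplus P_j$ be the cokernel of $\beta:(\Lambda V)^m\to(\Lambda V)^s$, with its generators in degree 0. It vanishes for B and G. For the other types its Hilbert series is
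$$(1+t)^3\quad(\mathrm{A,D,H}),\qquad(1+t)^2\quad(\mathrm E),\qquad(2+3t)(1+t)^2\quad(\mathrm{C,F}).\tag{2.4}$$
Only the last needs a check, namely that $\beta_f:U^3\to(\Lambda^2U)^2$ is onto. A vector in the kernel of the transpose is a pair $y,y'\in U$ with $yu+y'f(u)=0$ for all $u\in U$. If $y,y'$ were independent, they would span $U$. If they were dependent and not both zero, a nonzero combination of $1$ and $f$ would have rank at most 1.

**Proposition 2.5.** *Suppose that all eight types occur. Then each forms an irreducible family of the dimension given in (0.1), and its closure is a component of the Hilbert scheme.*

*Proof.* The matrices $\beta$ of a given type form an irreducible variety. By (2.4), the kernel of $\beta$ on $(\Lambda^jV)^m$ has the constant dimension
$$k_j=m\binom5j-s\binom5{j+1}+\dim P_{j+1}.$$
So the pairs $(\beta,\varphi)$ with $\beta\alpha=0$ form a vector bundle over this variety, of rank
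$$p_g(k_3+5h)+a(k_2+10h)+b(k_1+10h).$$

The pairs for which $\varphi$ degenerates along a smooth surface $S$ form an open subset. For such a pair, the Hilbert–Burch theorem identifies the homology of (2.1) with $\mathcal I_S(5)$. By uniqueness, (2.1) is the Beilinson monad of this sheaf, so $S$ is connected and has the given invariants and type. Hence each family is irreducible.

Two pairs give the same surface exactly when they lie in one orbit of the group $G$ of automorphisms of the three terms of (2.1). We have
$$\dim G=p_g^2+a^2+b^2+5a(p_g+b)+10p_gb+m^2+5mh+h^2+s^2 .$$
A stabilizer consists of scalars plus null-homotopic maps. The only homotopies are maps $s\Lambda^4Q\to h\Lambda^4Q$, so it has dimension $1+sh$. The count is:

| | A | B | C | D | E | F | G | H |
|---|---|---|---|---|---|---|---|---|
| choices of $\beta$ | 10 | 0 | 24 | 12 | 15 | 27 | 0 | 10 |
| choices of $\varphi$ | 62 | 60 | 86 | 79 | 76 | 106 | 90 | 123 |
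| $\dim G-1-sh$ | 30 | 18 | 65 | 47 | 47 | 86 | 39 | 80 |
| dimension | 42 | 42 | 45 | 44 | 44 | 47 | 51 | 53 |

The families are disjoint constructible sets, and they cover an open subset of the Hilbert scheme. One of them can lie in the closure of another only if it has the same $(\pi,\chi)$ and smaller dimension. This leaves D or E in the closure of C, which the semicontinuity of $s$ excludes. □

## 3 Constructions

Put $\mathcal K=\ker\beta$. For each type we need a map $\varphi$ to $\mathcal K\oplus h\mathcal O(1)$ whose degeneracy scheme is a smooth surface.

We use three standard facts about schemes defined by maximal minors.

- Where the map has corank 1, the scheme of kernel vectors, taken up to scalars, projects isomorphically onto the degeneracy scheme.
- Where the corank is at least 2, the minors vanish to order 2.
- A degeneracy scheme of the expected codimension is Cohen–Macaulay, and Porteous' formula gives its degree [Fu, Thm. 14.4]. It therefore equals any reduced subscheme of the same dimension and degree.

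Suppose first that $p_g>0$. Let $\psi$ be the restriction of $\varphi$ to $aQ\oplus b\Lambda^2Q$. Let $Z$ be its degeneracy scheme and $\mathcal F$ its cokernel, of rank $p_g+1$. To extend $\psi$ to $\varphi$ is to choose $p_g$ sections of $\mathcal K\oplus h\mathcal O(1)$.

**Lemma 3.1.** *Suppose that $Z$ is a smooth curve (types C, D, E, G), is finite and reduced (type F), or is empty (type H). For C and F, suppose also that $f$ is diagonal and that $Z$ contains the points $u_1,u_2,u_3$. Then a general extension $\varphi$ of $\psi$ degenerates along a smooth surface $S$.*

*Proof.* Let $\mathcal D$ be the quotient of $\mathcal K$ by the subsheaf generated by its global sections. Since $Q$ and $\Lambda^2Q$ are globally generated, $\mathcal D$ is also the quotient of $\mathcal F$ by the sections at our disposal. Apply $\beta$ to the sequences
$$0\to\Lambda^{j-1}Q(-1)\to\Lambda^jV\otimes\mathcal O\to\Lambda^jQ\to0\qquad(j=3,4).$$
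Since $P_4=0$, the snake lemma identifies $\mathcal D(1)$ with the cokernel of the map $P_2\otimes\mathcal O(-1)\to P_3\otimes\mathcal O$ given at a point $p$ by multiplication by $p$.

So $\mathcal D=0$ for E and G. For D and H it is a line bundle on the line $\Lambda=\langle u_1,u_2\rangle$. For C and F it is a sheaf on the plane $\Lambda=\mathbf P(U)$, with fibre $U/\langle p,f(p)\rangle$. This is a line bundle except at the points $u_i$, where the fibre has dimension 2.

Outside $Z\cup\Lambda$, the sheaf $\mathcal F$ is locally free and generated by our sections. There $S$ is smooth by [K].

Near a point of $\Lambda\setminus Z$, the sections generate $p_g\mathcal O\oplus\mathcal I_\Lambda\subset(p_g+1)\mathcal O=\mathcal F$. The chosen sections form a square matrix $A$ and one more row $v$, with entries in $\mathcal I_\Lambda$. At each point of $\Lambda$, the value of $A$ and the normal derivative of $v$ can be prescribed freely.

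For a general choice, $\det A$ therefore cuts a smooth divisor on $\Lambda$, along which $A$ has a single kernel vector $z$ up to scalars. This divisor has dimension at most 1. The vanishing of $dv\cdot z$ imposes at least two conditions, so it does not occur. Thus $S$ has two local equations with independent differentials.

Near a point $p\in Z$ we have $\mathcal F=(p_g+2)\mathcal O/\mathcal Og$, where the entries of $g$ generate the ideal of $Z$. The scheme $S$ is smooth at $p$ if the chosen sections are independent in the fibre $\mathcal F(p)$ and span it together with the image of $dg$.

- For C, D and E, $dg$ is onto. The vanishing of the one section imposes at least two conditions at all but finitely many points of the curve $Z$, and at least one at the others.
- For F, $dg$ is onto, and at each of the finitely many points of $Z$ the sections span at least two dimensions.
- For G, the sections span $\mathcal F(p)=\mathbf C^4$. Dependence of the two sections imposes three conditions, and their both lying in the image of $dg$ imposes two.

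In each case a general choice works along all of $Z$. □

To compute $Z$, we identify $\Lambda^iQ_p$ with the multiples of $p$ in $\Lambda^{i+1}V$. A kernel vector of $\psi$ at $p$ is then a solution of the linear equations given by $\psi$, in unknowns $\ell\in\Lambda^2V$ and $\rho\in\Lambda^3V$, whose components are all divisible by $p$. The rows of $\gamma$ are arbitrary linear equations in these unknowns. A decomposable multivector will also denote the linear space which it represents.

**3.2. Construction of G and H.** Let $e_0,\dots,e_4$ be a basis of $V$.

For G, take the equation $(e_1e_3+e_2e_4)\ell=0$. Its solutions form a space of dimension 5, which we cut down by $\gamma$ to $\langle e_1e_2,e_3e_4\rangle$. This pencil meets the Grassmannian in two reduced points, so $Z$ is a pair of skew lines.

For H, take $\beta=(e_0,e_1)$ and the equations $e_0\rho=e_1\rho=0$. Their solutions form the space $e_0e_1V$ of dimension 3, which we cut down by $\gamma$ to zero. So $Z$ is empty.

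For the next four types write $V=U\oplus\langle t_1,t_2\rangle$, and put
$$t_3=-t_1-t_2,\qquad\Pi=u_1u_2u_3,\qquad\Pi_k=u_iu_j(t_i-t_j),$$
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. For C and F, take the rows of $\beta_f$ to span the vectors $(c_1u_1,c_2u_2,c_3u_3)$ with $\sum c_i=0$.

The Koszul complex gives
$$c(\mathcal F)=\frac{(1+t)^5(1+2t)^2(1-t)}{1+3t}\quad(\mathrm{C,D,E}),\qquad c(\mathcal F)=\frac{(1+2t)^6}{(1+t)(1+3t)^2}\quad(\mathrm F).$$
So if $Z$ has the expected dimension, it is a curve of degree $c_3=6$ in the first case and a scheme of length $c_4=3$ in the second.

**3.3. Construction of F.** Write the unknowns as $\rho_1,\rho_2,\rho_3$ with sum zero, and take the equations
$$u_1\rho_1=u_2\rho_2=u_3\rho_3=\textstyle\sum t_i\rho_i=0 .$$
Comparing monomials, we find the solutions $\rho_i=c_k\Pi_k-c_j\Pi_j$ with $c\in\mathbf C^3$. Let $\gamma$ impose $c_1+c_2+c_3=0$.

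A point $p$ divides all the $\rho_i$ exactly when $c_kp\Pi_k$ is independent of $k$. The planes $\Pi_k$ lie in no common hyperplane, so this common value is zero. At least two of the $c_k$ are nonzero. Hence $Z$ is supported at the three points $\Pi_i\cap\Pi_j=u_k$, and each of them occurs. Since $Z$ has length 3, it is reduced.

For C, D and E the equations are $\omega_i\ell+u_i\rho=0$ for $i=1,2,3$, with $\omega_i\in\Lambda^2V$, and we take $\gamma$ general. They determine $\rho$ from $\ell$ up to adding a multiple $\kappa\Pi$, and they imply
$$(u_i\omega_j+u_j\omega_i)\,\ell=0\qquad(1\le i,j\le3).\tag{3.4}$$
One row of $\gamma$ fixes $\kappa$ as a general linear function of $\ell$. So the point of $Z$ belonging to a solution lies on the line $\ell$. Such a line contributes at most one point to $Z$, unless $\ell$ divides $\rho$.

**3.5. Construction of C.** Take $\omega_i=u_it_i+u_ju_k$. Then (3.4) says that $\ell$ meets $\Pi,\Pi_1,\Pi_2,\Pi_3$. So either $\ell\subset\Pi$, or for some $k$ the line $\ell$ passes through $u_k$ and lies in the hyperplane $V_k=\langle U,t_i-t_j\rangle$. The second row of $\gamma$ cuts these four families down to four pencils.

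In each pencil the general $\ell$ does not divide $\rho$. For $\ell\not\subset\Pi$ this holds because $\kappa$ is general. For $\ell\subset\Pi$, divisibility means $\sum x_i\omega_i\ell=0$ for all $\sum x_iu_i\in\ell$, which holds only for the three lines $u_iu_j$. Hence $\dim Z\le1$.

For $p=\sum x_iu_i+y(t_2-t_3)\in V_1$, a solution divisible by $p$ is
$$\ell=y\,u_1p,\qquad\rho=u_1(x_2u_2+yt_2)(x_3u_3-yt_3)-y\,u_2u_3p .$$
Its coordinates span the quadrics $y^2,\ yx_2,\ yx_3,\ x_2x_3-x_1y$. Away from $y=0$, two general quadrics of this system cut out a smooth conic, whose closure meets $\Pi$ only in $u_1$.

By symmetry, $Z$ contains such a conic in each $V_k$. These conics are disjoint, since $V_i\cap V_j=\Pi$. By degree, $Z$ is their union.

**3.6. Construction of D.** Take $\beta=(u_2,u_1,0)$ and $\omega=(u_2t_1,\ u_1t_2,\ t_1t_2+u_1u_2)$. The solutions of (3.4) are
$$\ell=c_0u_1t_1+c_1(u_2t_1+u_1u_3)+c_2(u_2u_3-u_1t_2)+c_3u_2t_2+c_4(t_1t_2-u_1u_2).$$
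The Plücker relations leave a conic and a twisted cubic.

The conic $c_1=c_2=c_0c_3+c_4^2=0$ is a ruling of a smooth quadric in the hyperplane $\langle u_1,u_2,t_1,t_2\rangle$. On it $\rho=\kappa\Pi$. It contributes the two general lines of the ruling for which $\kappa=0$, and the points $u_1,u_2$.

On the twisted cubic $\ell=wv$, where
$$w=\lambda u_1+\mu u_2,\qquad v=\lambda^2t_1+\lambda\mu u_3-\mu^2t_2,$$
$$\rho=\lambda\mu\,(wt_1t_2+\lambda u_2u_3t_1+\mu u_1u_3t_2)+\kappa\Pi,$$
and $\kappa$ is a general cubic form in $\lambda,\mu$. We find $w\rho=\lambda\mu\,\Pi v$ and $v\rho=-\kappa\,\Pi v$. So $\ell$ contributes the point $\kappa w+\lambda\mu v$.

These points trace a rational normal quartic. It meets the hyperplane above only in $u_1$ and $u_2$, so it misses the two lines. By degree, $Z$ is the disjoint union of the quartic and the two lines.

**3.7. Construction of E.** Take $\beta=(u_1,u_2,u_3)$ and $\omega_i=f_1(u_i)t_1+f_2(u_i)t_2$, where $f_1,f_2$ are general symmetric matrices. The net of conics $\langle1,f_1,f_2\rangle$ is general, so its discriminant and its Jacobian are smooth cubics.

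For $\ell\subset\Pi$ the equations can be solved for $\rho$, and a point $p\in\ell$ divides $\rho$ exactly when $f_1(p),f_2(p)\in\ell$. These lines contribute the Jacobian cubic $p\,f_1(p)f_2(p)=0$.

In general, let $z_1t_2-z_2t_1$ be the part of $\ell$ linear in $t_1,t_2$, and let $-z_0t_1t_2$ be the part of $\rho$ quadratic in them. The equations give
$$uz_0+f_1(u)z_1+f_2(u)z_2=0\qquad\text{for all }u\in U .$$
These are nine linear conditions on $z\in U^3$. By the symmetry of the $f_j$ they satisfy one relation, so there is a nonzero solution.

In any nonzero solution, $z_0,z_1,z_2$ are independent. Otherwise, by Cartan's lemma, the net would contain a matrix of rank 1 or a pencil of singular matrices. Every pencil of triples contains a dependent triple, so the solutions are the multiples $\tau z$ of a single one.

It follows that the solutions with $\ell\not\subset\Pi$ decomposable are
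$$\ell=(t_1+\tau z_1)(t_2+\tau z_2),\qquad\rho=-\tau z_0\ell+\kappa\Pi .$$
These lines are disjoint from each other and from $\Pi$. Such a line lies in $Z$ if $\kappa=0$, and contributes nothing otherwise. For $\kappa=0$ the row $\gamma$ becomes a general cubic equation in $\tau$. By degree, $Z$ is the disjoint union of the Jacobian cubic and three lines.

By (3.1), the types C to H exist. For the two rational types the source of $\varphi$ is $2Q$.

**3.8. Construction of B.** Take $\varphi$ general. Its kernel vectors $(x,y)\in Q_p^2$ form the zero scheme $\tilde S$ of a section of a bundle of rank 9 on the 11-fold $\mathbf P(2Q)$. Where $x,y$ are independent we have $x\Lambda^2Q_p+y\Lambda^2Q_p=\Lambda^3Q_p$. There the sections generate the bundle, so $\tilde S$ is a smooth surface.

After a column operation, a dependent pair is $(x,0)$. It lies in the kernel when the first column vanishes modulo the line $\ell=px$. These are $3+3+1$ independent conditions at each point of the 7-fold $\mathbf P^1\times G(2,V)$, so they hold transversally at finitely many points.

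At such a kernel vector, the image of the differential of the section therefore contains $(x\Lambda^2Q_p)^2\oplus\Lambda^4Q_p$. Varying $y$ supplies the two missing dimensions, provided that the two bivectors in the second column are independent modulo $\ell$. Their dependence would impose two more conditions, so it does not occur. Thus $\tilde S$ is smooth.

It remains to show that $\varphi_p$ kills no subspace $N=\langle(x_1,y_1),(x_2,y_2)\rangle$ of dimension 2. The pairs $(p,N)$ depend on 16 parameters. By transposition, $\varphi_p(N)=0$ imposes $18-2\sigma$ conditions, where $\sigma$ is the dimension of the space of $(z_1,z_2)\in Q_p^2$ with
$$z_1x_1+z_2x_2=z_1y_1+z_2y_2=0 .$$

If $\sigma>0$, Cartan's lemma shows that $N$ contains a dependent pair, so we may assume $y_1=0$. Such $(p,N)$ form an irreducible variety of dimension 14, on which $\sigma=1$ generically. Moreover $\sigma\le2$ unless $y_2=0$. The locus $y_2=0$ has dimension 9, and there $\sigma=3$. In each case the conditions outnumber the parameters: $18>16$, $16>14$, $14>13$ and $12>9$.

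**3.9. Construction of A.** The scroll and the three planes which appear below are the linked surface of [PR, 4.3].

Write $V=U\oplus T$ with $U=\langle u_1,u_2\rangle$ and $T=\langle t_1,t_2,t_3\rangle$, and put $L=\mathbf P(U)$. View $\beta$ as the product map $U\otimes\Lambda^3Q\to\Lambda^4Q$. A symmetric tensor $q\in S^2U$ defines a traceless endomorphism of $U$ by $q\wedge w=q(w)\otimes u_1u_2$. Choose general $q_1,q_2,q_3$, scaled so that each has square 1, and put
$$\alpha(x_1,x_2,x_3)=\textstyle\sum q_it_ix_i\qquad\text{on}\qquad2Q=\{x\in3Q:\ \sum x_i=0\}.$$
Take $\gamma$ general. Multiplying $\alpha(x)=0$ by elements of $U$, we see that the scheme of kernel vectors of $\alpha$ satisfies
$$u_1u_2\,t_ix_i\,p=0\qquad(i=1,2,3).\tag{$*$}$$

Let $p=w_0+\sum y_it_i$, with $w_0\in U$, lie outside the three planes $\langle U,t_i\rangle$. By $(*)$ each $x_i$ is a multiple of $t_i$ modulo $U$. Solving the remaining equations gives
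$$x_i=y_i\,(ct_i+q_i(w)),\qquad\text{where }(c,w)\in\mathbf C\oplus U\text{ and }cw_0=\textstyle\sum y_iq_i(w).$$
So $\alpha:2Q\to\mathcal K$ fails to be onto along the smooth cubic scroll where the $2\times3$ matrix $(w_0,\ \sum y_iq_i)$ has rank 1. It also fails along the three planes, where one of the equations $(*)$ becomes vacuous.

Porteous' formula gives degree 6, the coefficient of $t^2$ in $(1+2t)^2/\big((1+t)^9(1-t)^2\big)$. Hence the degeneracy scheme of $\alpha$ is the reduced union of these four surfaces, which meet only along $L$. Over $\mathbf P^4\setminus L$, the kernel vectors of $\alpha$ therefore form the blow-up of a smooth surface. The two rows of $\gamma$ move in a base point free system on this blow-up, and cut a smooth surface containing no exceptional fibre. So $S$ is smooth outside $L$.

On $L$ we have $2Q=2\mathcal O(1)\oplus(2T\otimes\mathcal O)$. The first summand is killed by $\alpha$ and mapped isomorphically by $\gamma$. On the second, $\alpha$ is the $6\times6$ matrix of linear forms $x\mapsto\sum q_i(p)\otimes t_ix_i$, and its determinant defines $S\cap L$.

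The only relation among the $q_i(p)$ has the coefficients $c_i(p)=q_j(p)\wedge q_k(p)$, which are general binary quadrics. So the kernel is given by $t_ix_i=c_i(p)\Omega$ with $\Omega\in\Lambda^2T$. It is zero if no $c_i(p)$ vanishes. If $c_1(p)=0$, it contains the vector
$$x_1=0,\qquad x_2=-x_3=c_2t_3+c_3t_2,$$
and similarly for $c_2$ and $c_3$. Thus $S\cap L$ consists of six reduced points.

At such a point some $t_ix_i$ is nonzero. The differential of $(*)$ then puts the tangent space of $S$ in a hyperplane containing the direction of $L$. The tangent space does not contain this direction, so it has dimension 2. Hence $S$ is smooth.

## 4 Linear systems, syzygies and linkage

**Proposition 4.1.** *The surfaces of types A, …, H have $6,7,0,2,3,0,2,0$ lines of self-intersection $-1$. Their numbers $N_6$, $N_5$ and their birational types are those of (0.1). Let $E_i$ denote the exceptional classes, $l$ the class of a line in $\mathbf P^2$, and $H_0$ a class on the minimal model. Then $H$ is*

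- *$8l-2\sum_1^{12}E_i-\sum_{13}^{18}E_i$ for A;*
- *$9l-3\sum_1^4E_i-2\sum_5^{11}E_i-\sum_{12}^{18}E_i$ for B;*
- *$H_0-2E_1-2E_2-2E_3$ for C, and $H_0-4E_1-E_2-E_3$ for D;*
- *$H_0-E_1-E_2-E_3$ for E, and $H_0-E_1-E_2$ for G;*
- *$2K-R$ for F and H, where $R$ is a sum of $(-2)$-curves with $R^2=-2$ and $-6$ respectively.*

*Proof.* The Kodaira dimension and the number of $(-1)$-lines are constant in a connected family of smooth embedded surfaces. So we may compute them on one member, and (0.5) then gives $N_6$ and $N_5$.

For C, D and E, dualizing $\varphi$ shows that $Z$ is the canonical curve. Its rational components are $(-1)$-curves. Contracting them leaves $K=0$ for C and D, and a smooth elliptic canonical curve for E. This gives the birational types and the numbers of lines. The classes of $H$ on all members follow, since $K^2=-3$ and $H\cdot K=6$.

For G use (0.2). For F and H we have $\chi(\mathcal O_S(2K-H))=2$ and $1$. For F, $h^0(H-K)\le1$ by (1.1a). For H, $h^0(H-K)=0$, since a curve of degree 2 does not lie in a net of hyperplanes. So $R=2K-H$ is effective. It consists of $(-2)$-curves, because $K\cdot R=0$ and $S$ is minimal of general type.

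For the surface of (3.9), put $X_i=ct_i+q_i(w)$. At $p=\sum y_iX_i$, a row of $\gamma$ reads
$$\textstyle\sum_k y_iy_j\,\theta_kX_iX_j=0,$$
where the $\theta_k\in\Lambda^3V$ are general with sum zero. The two rows give a $2\times3$ matrix of conics in $(c,w)$, with signed minors $\delta_k$.

Where $c\ne0$, the entries of this matrix take arbitrary values as $\gamma$ varies. On $c=0$, the minors are a common constant multiple of the products $c_i(w)c_j(w)$. So the $\delta_k$ are pairwise coprime with twelve simple common zeros, and $\sum\delta_i\delta_jX_k$ is divisible by $c$.

The quotient parametrizes $S$ birationally by octics which are double at twelve points. Degree 10 and genus 9 force six further simple base points. Since $K^2=-9$, the blow-up in these eighteen points is $S$. This surface has six $(-1)$-lines and the 6-secant $L$, and by (0.5) it has no more of either. Type B has $s=0$, so it has no 6-secant and seven $(-1)$-lines.

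Finally, let $S$ be any rational member, with $(-1)$-lines $L_1,\dots,L_k$. Applying (0.6) twice maps $S$ by $|H+2K-\sum L_j|$ onto a smooth surface of degree $k-2$ and sectional genus $k-6$ in $\mathbf P^5$. For B this is the quintic Del Pezzo surface. For A the class is divisible by 2, as it is in our example, so the image is the Veronese surface. Reversing the two adjunctions gives $H$. □

**Proposition 4.2.** *The homogeneous ideal of $S$ has the following Betti numbers. Each entry lists $\dim\operatorname{Tor}_i(I_S,\mathbf C)_{i+j}$ for $i=0,1,\dots$.*

| type | $j=4$ | $j=5$ | $j=6$ |
|---|---|---|---|
| A | 2 | 5, 9, 3 | 1, 3, 3, 1 |
| B | 1 | 10, 18, 10, 2 | 0 |
| C | 2 | 4, 7, 2 | 3, 8, 7, 2 |
| D | 1 | 9, 15, 7, 1 | 1, 3, 3, 1 |
| E | 1 | 9, 14, 5 | 0, 1, 2, 1 |
| F | 1 | 8, 13, 6, 1 | 3, 8, 7, 2 |
| G | 3 | 3, 9, 5, 1 | 0 |
| H | 3, 1 | 3, 6, 2 | 1, 3, 3, 1 |

*Proof.* The monad gives $H^1(\mathcal I(5))=P_4=0$, so $\mathcal I$ is 6-regular. The Koszul complex then gives
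$$\operatorname{Tor}_i(I_S,\mathbf C)_{i+6}=\operatorname{Ext}^1(\Lambda^{i+1}Q,\mathcal I(5))=P_{3-i}.$$
So the column $j=6$ follows from (2.4). The column $j=5$ follows from the Hilbert function, once we know the linear syzygies among the quartics.

The quartics are irreducible, so there is no such syzygy if $h\le2$. For H, the proof of (2.2) shows that they are the minors of a matrix with one row of linear forms and one of cubics. By Hilbert–Burch they have exactly one linear syzygy.

For G, the maps $3\mathcal O(1)\to\mathcal I(5)$ and $\alpha:2\mathcal O\oplus Q\to\Lambda^3Q$ have the same kernel and cokernel. In particular, $\alpha$ is onto outside codimension 2. Let $\omega\in\Lambda^2V$ be its last entry. If $\omega$ were a multiple of some $e_0e_1$, then $(e_0,e_1)\circ\alpha$ would factor through a map $2\mathcal O\to2\mathcal O(1)$, which drops rank on a hypersurface.

So $\omega$ is indecomposable. It is injective on $V$, and it has rank 2 on $Q_p$ along the hyperplane $\omega^2p=0$. A linear syzygy would be a global section of $\ker\alpha$ with nonzero component in $2\mathcal O$. Then $\alpha$ would have rank at most 3 along that hyperplane, a contradiction. □

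**Proposition 4.3.** *Surfaces of types A and B are minimal in their even liaison classes. Every other surface is obtained, by an elementary biliaison of height $1$ on a quartic, from a minimal element of degree $6$.*

*Proof.* Let $X\supset S$ be a quartic. If $p_g>0$, a section of $\omega_S$ lifts to an embedding $\mathcal I_{S/X}(1)\to\mathcal O_X$. Its image is the ideal of a locally Cohen–Macaulay surface of degree 6, and this is an elementary biliaison [Ha, §4].

Minimal generators of $H^0_*(\omega_S)$ define an extension
$$0\to\mathcal P\to\mathcal N\to\mathcal I(5)\to0,$$
where $\mathcal N$ is a non-split bundle with $H^1_*(\mathcal N^*)=0$. Here $\mathcal P$ is the sum of $p_g\mathcal O$ and positive line bundles. If $p_g>0$, the quotient of $\mathcal N$ by the positive ones is $\mathcal F$.

Let $S'$ be evenly linked to $S$. By Rao's theorem [Rao], after adding the same line bundles to $\mathcal P$ and $\mathcal N$, there is an exact sequence
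$$0\to\mathcal P'\to\mathcal N\to\mathcal I_{S'}(5-\delta)\to0$$
with $\mathcal P'$ split. The minimal elements are those with $\delta$ maximal, so we must show that $\delta\le\min(p_g,1)$.

Let $\mathcal P_n$ and $\mathcal P_n'$ be the sums of the summands of degree at least $n$, and let $r_n,r_n'$ be their ranks. Then $\delta=\sum(r_n'-r_n)$. The map $\mathcal P_n'\to\mathcal N$ is injective on fibres outside codimension 2. For $n\ge2$ it factors through $\mathcal P_n$, since $S$ lies on no cubic, so $r_n'\le r_n$.

For every $n$, this map avoids the added summands of degree less than $n$. The rest of $\mathcal N$ is not split, so its rank exceeds $r_n'$. This gives $r_n'\le r_n$ for $n\le0$, and $r_1'\le r_1+p_g$.

It remains to prove $r_1'\le r_1+1$ for F, G and H. The map from $\mathcal P_1'$ factors through $\mathcal P_1\oplus h\mathcal O(1)\to\mathcal N$, which settles F. For G, the latter map has rank $r_1+1$ along a hyperplane, because $\mathcal F/3\mathcal O(1)=\operatorname{coker}\omega$ has rank 2 there.

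For H, the linear syzygy comes from the summand $\Lambda^2Q$ and so holds in $\mathcal F$. It gives a section of $\mathcal P_1\oplus3\mathcal O(1)$ which maps to zero in $\mathcal N$ and vanishes at most on a line. If $r_1'=r_1+2$, this section and $\mathcal P_1'$ form a square matrix whose determinant has positive degree. Then $\mathcal P_1'\to\mathcal N$ drops rank on a hypersurface, a contradiction. □

Theorem 0.1 now follows from (2.3), (2.5), the constructions of section 3, and (4.1)–(4.3).
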